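\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\fs{\mathfrak s}
\newcommand\fA{\mathfrak A}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\bA{\mathbb A}
\newcommand\ad{\mathrm{ad}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Der{\mathrm{Der}}
\newcommand\Conv{\mathrm{Conv}}
\newcommand\ord{\mathrm{ord}}
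\newcommand\vdim{\mathrm{vdim}}
\newcommand\tC{{\tilde C}}
\newcommand\tx{{\tilde x}}
\newcommand\tg{{\tilde\gamma}}
\newcommand\pair[2]{\langle #1,#2\rangle}

\title{On the $\delta$-regularity of the multiplicative Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a curve of genus $g$, and consider the multiplicative Hitchin fibration attached to a split simply connected group of rank $r$ and a very flat reductive monoid. The inequality $\mathrm{codim}\,\cA_\delta\ge\delta$ for the strata of its base is known when $\delta$ is small compared with the degree of the boundary divisor, and X.\ G.\ Wang has suggested that no restriction on $\delta$ is needed. We decide this question in characteristic zero, and in characteristic larger than a constant depending only on the monoid. The inequality holds on the whole anisotropic locus if $g\le1$. If $g\ge2$, it fails by at most $4r(g-1)$, and only where a summand of the monodromy representation has complexity bounded in terms of $g$. In particular, it holds on the whole anisotropic locus for the universal monoid of $\SL_n$ in large degree. For other monoids we show that exceptions occur in arbitrarily large degree, so that the unrestricted statement is false.
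\end{abstract}

\section*{Introduction}

The cohomology of a Hitchin-type fibration is largely governed by the invariant $\delta$, the dimension of the affine part of the group of symmetries of a fiber. The fibration is called $\delta$-regular if the locus where this invariant equals $\delta$ has codimension at least $\delta$ in the base. This is the hypothesis under which the support theorem of Ng\^o \cite{Ngo10} reduces the determination of supports to the cohomology of top degree. For the usual Hitchin fibration it is proved in \cite{Ngo10} for $\delta$ small compared with the degree of the twist. In characteristic zero it follows for all $\delta$ from symplectic geometry \cite{Ngo11}. For spectral curves it is a Severi inequality, see \cite{Chaudouard} for a treatment in positive characteristic.

The multiplicative Hitchin fibration, in which the Lie algebra is replaced by a reductive monoid, was introduced into the study of the trace formula by Frenkel and Ng\^o \cite{FN} and developed by Bouthier \cite{Bouthier}, Chi \cite{Chi} and Wang \cite{Wang}. A Poisson structure is available on curves of genus at most one \cite{HM}, but is not expected in higher genus. Wang proves $\delta$-regularity under an ampleness hypothesis on the boundary divisor which grows with $\delta$ \cite[Prop.\ 8.4.5]{Wang}. In the discussion following that proposition he suggests that, once the boundary divisor is allowed to move, $\delta$-regularity should hold with no condition on $\delta$. He also indicates a conditional approach through the deformation theory of multiplicative Higgs bundles.

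In this paper we show that this expectation is correct outside an explicit exceptional locus, and that the exceptional locus cannot be dispensed with. A point of the base defines a representation of a finite monodromy group on the root lattice. We prove that $\delta$-regularity holds at an anisotropic point as soon as every nonzero summand of this representation sees more than $N(g-1)$ branch points or Newton points. The constant $N$ depends only on the monoid, and not on $\delta$, the curve or the degree. In genus at most one there is no exception, and in general the defect is at most $4r(g-1)$.

For $\SL_n$ with the monoid of matrices or the universal monoid, it follows that the fibration is $\delta$-regular on the whole anisotropic locus in large degree. On the other hand, $\delta$-regularity fails in every large degree on hyperelliptic curves of large genus whenever the coweights defining the monoid lie in the coroot lattice. This includes the universal monoids of $G_2$, $F_4$ and $E_8$. It also fails on every curve of genus at least two for the second fundamental coweight of $\SL_4$.

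We estimate the tangent space of a stratum by deforming the normalized cameral curve, in the manner of Arbarello and Cornalba \cite{AC}. In positive characteristic a branch point can move without being seen to first order. The main point is that such branch points are scarce on each summand separately: their number is bounded by a small fraction of the number of Newton points of that summand.

\section{$\delta$-invariant on the multiplicative Hitchin base}

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and $C$ a smooth projective connected curve of genus $g$ over $k$. Let $G$ be a semisimple simply connected group of rank $r$, with maximal torus $T$, center $Z$ and Weyl group $W$. We assume throughout that $p=0$ or $p>|W|$. We write $Q$ for the root lattice, $Q^\vee=X_*(T)$ and $P^\vee=X_*(T_\ad)$. The simple roots are denoted by $\alpha_i$, the fundamental weights by $\varpi_i$, and $\rho=\sum\varpi_i$. The fundamental characters $\chi_1,\ldots,\chi_r$ identify $T/W$ with $\bA^r$.

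We fix a finite set $\Theta$ of dominant elements of $P^\vee$. Let $\theta=(\theta_1,\ldots,\theta_d)\in\Theta^d$ and $\lambda=\sum\theta_j$. Let $\cB_\theta$ be the stack classifying points $x_1,\ldots,x_d$ of $C$ together with a $T$-torsor $\cL$ on $C$ and isomorphisms
$$\alpha_i(\cL)\simeq\cO_C\Big(\sum_j\pair{\alpha_i}{\theta_j}x_j\Big),\qquad i=1,\ldots,r.$$
It is a Deligne--Mumford stack, \'etale and quasi-finite over $C^d$. The \emph{multiplicative Hitchin base} $\cA_\theta\to\cB_\theta$ classifies in addition sections $a_i\in H^0(C,\varpi_i(\cL))$ for $i=1,\ldots,r$. By Riemann--Roch, its irreducible components have dimension at least
\begin{equation}\label{vdim}
\vdim=d+\pair\rho\lambda-r(g-1),
\end{equation}
and it is smooth of this dimension if $\pair{\varpi_i}\lambda>2g-2$ for all $i$.

These spaces account for all very flat monoids with derived group $G$. Such a monoid is obtained from the universal monoid by base change along a morphism of affine toric varieties $\fA\to\bA^r$ \cite{Vinberg}. Its Hitchin base \cite{Wang} lies over the scheme of divisors on $C$ with values in the monoid of cocharacters of $\fA$. By \cite[Cor.\ 3.6 and 3.7]{BNS}, the irreducible components of this scheme are the images of the finite maps from $C^d$ given by $(x_j)\mapsto\sum\phi_jx_j$, where the $\phi_j$ are primitive cocharacters. The base change of the Hitchin base along such a map is $\cA_\theta$, where $\theta_j$ is the image of $\phi_j$ in $P^\vee$, up to the involution $-w_0$ in some conventions. Thus $\Theta$ is the image of the finite set of primitive cocharacters. For the universal monoid it consists of the fundamental coweights, and for an $L$-monoid it has one element.

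Let $a$ be a point of $\cA_\theta$, not necessarily closed. We view it as a point with values in an algebraically closed field $\Omega$. The $x_j\in C(\Omega)$ are its \emph{boundary points}. A boundary point $x$ is \emph{simple} if $x=x_j$ for only one $j$. We put $\lambda_x=\sum_{x_j=x}\theta_j$, and we denote by $u$ the difference between $d$ and the number of distinct boundary points.

Away from the boundary points, $\cL$ is reduced to a $Z$-torsor and $(a_i)$ is a section of the corresponding twist of $T/W$. We always assume that this section is generically regular semisimple. We pull back the twist of $T\to T/W$, normalize, and choose a connected component. This gives a Galois cover $\pi:\tC\to C_\Omega$ of smooth projective curves, with group $\Gamma\subset W$, and a $\Gamma$-equivariant rational map $\gamma$ from $\tC$ to $T_\ad$. For $\mu\in Q$ we write $\gamma^\mu$ for the corresponding rational function on $\tC$, so that $w(\gamma^\mu)=\gamma^{w\mu}$. If $t$ is a uniformizer at $x$, then in a suitable trivialization of $\cL$, and over a finite extension of $\Omega((t))$, the map $\gamma$ lifts to a point $\tg$ of $T$ with
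\begin{equation}\label{local}
\chi_i(\tg)=t^{-\pair{\varpi_i}{\lambda_x}}a_i,\qquad a_i\in\Omega[[t]].
\end{equation}

Let $\tx\in\tC$ be a point over $x$ with ramification index $e$. Its \emph{Newton point} $\nu_\tx\in e^{-1}P^\vee$ is defined by
$$\ord_\tx\,\gamma^\mu=-e\pair\mu{\nu_\tx}.$$
The point $a$ is \emph{anisotropic} if $Q^\Gamma=0$. We denote by $Q_0$ the set of $\mu\in Q$ such that $\gamma^\mu$ is constant. It is the annihilator of all Newton points, hence a saturated $\Gamma$-stable sublattice. We write $\Conv(W\lambda_x)$ for the convex hull of the orbit of $\lambda_x$.

\begin{lemma}\label{newton}
Let $\tx$ lie over $x$, and let $w$ generate its inertia group.
\begin{enumerate}
\item We have $\nu_\tx\in\Conv(W\lambda_x)$. In particular $\nu_\tx=0$ if $x$ is not a boundary point.
\item If $w=1$ and $\nu_\tx=0$, then $\lambda_x\in Q^\vee$.
\item If $x$ is not a boundary point, then $\gamma^{\mu-w\mu}(\tx)=1$ for all $\mu\in Q$. If moreover $w\ne1$, then $w$ acts nontrivially on $Q/Q_0$.
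\end{enumerate}
\end{lemma}

\begin{proof}
The $l$-th elementary symmetric function of the characters in $W\varpi_i$ is a linear combination of monomials $\prod\chi_j^{n_j}$ with $\sum n_j\varpi_j\le l\varpi_i$. By \eqref{local}, its value at $\tg$ has a pole of order at most $l\pair{\varpi_i}{\lambda_x}$. Hence $\pair{w'\varpi_i}{\nu_\tx}\le\pair{\varpi_i}{\lambda_x}$ for all $w'\in W$ and all $i$, which is the first assertion.

Let $n=|Z|$. If $w=1$, then $\tg$ is defined over $\Omega((t^{1/n}))$, and a generator of the Galois group multiplies it by the central element $(n\lambda_x)(\zeta)^{-1}$, with $\zeta$ a primitive $n$-th root of unity. If $\nu_\tx=0$, then $\tg$ is integral. Reducing modulo $t^{1/n}$ we get $(n\lambda_x)(\zeta)=1$, that is $\lambda_x\in Q^\vee$.

If $x$ is not a boundary point, then $\gamma^\mu$ is a unit at $\tx$, and $\gamma^{\mu-w\mu}=\gamma^\mu/w(\gamma^\mu)$ takes the value $1$ there. Suppose that $w$ acts trivially on $Q/Q_0$. Then all these functions are constant, hence equal to $1$, so that $w\tg/\tg\in Z$. Here $\tg$ is defined over the completed local ring of $\tx$, and $w\tg/\tg$ equals $1$ at $\tx$. Thus $w\tg=\tg$. Since $W$ acts freely on the regular semisimple locus of $T$, we obtain $w=1$.
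\end{proof}

Let $c_x$ be the rank of $1-w$ on $Q$, and let $c=\sum_xc_x$. The local $\delta$-invariant at $x$ is the dimension of the corresponding Kottwitz--Viehmann variety. By \cite[Thm.\ 1.2.1]{Chi}, see also \cite{BC}, it is
$$\delta_x=\pair\rho{\lambda_x}+\tfrac12\Big(\ord_x\prod_\alpha(1-\gamma^\alpha)-c_x\Big),$$
the product being over all roots. At an anisotropic point, the global invariant $\delta_a$ is the sum of the local ones \cite{Wang}. As the product is a rational function on $C_\Omega$, we have
\begin{equation}\label{delta}
\delta_a=\pair\rho\lambda-c/2.
\end{equation}

\begin{definition}
The \emph{defect} of an anisotropic point $a$ is
\begin{equation}\label{defect}
\varepsilon(a)=\dim\overline{\{a\}}+\delta_a-\vdim=\dim\overline{\{a\}}-d-c/2+r(g-1).
\end{equation}
We say that the fibration is $\delta$-regular at $a$ if $\varepsilon(a)\le0$.
\end{definition}

This condition implies that $\overline{\{a\}}$ has codimension at least $\delta_a$, and is equivalent to it when $\cA_\theta$ has dimension $\vdim$. The usual inequality for a stratum is obtained by taking for $a$ its generic points.

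\section{Deformation of the cameral datum}

In this section we fix an anisotropic point $a$. A point of $C(\Omega)$ is \emph{marked} if it is a boundary point or a branch point of $\pi$. Let $K$ be the separable closure in $\Omega$ of the field generated over $k$ by the marked points.

\begin{lemma}\label{field}
The cover $\tC$, its points over the marked points, and the map $\gamma$ are defined over $K$. Moreover $\dim\overline{\{a\}}\le\dim_K\Der_k(K)$.
\end{lemma}

\begin{proof}
The order of $\Gamma$ is invertible in $k$, and the prime-to-$p$ fundamental group of a smooth curve is unchanged by an extension of separably closed fields \cite[Exp.\ XIII]{SGA1}. Thus the cover descends to $K$. By Abhyankar's lemma its normalization is smooth and the points over the marked points are rational.

The divisor of $\gamma^\mu$ is then defined over $K$, so $\gamma^\mu$ is the product of an element of $K(\tC)^\times$ and a constant. These constants define a $\Gamma$-invariant homomorphism $Q\to\Omega^\times/K^\times$. Since $\sum_{w\in\Gamma}w\mu=0$, it is killed by $|\Gamma|$. It is therefore trivial, because $K$ is separably closed.

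The boundary points determine $\cL$ up to finitely many choices. Given $\cL$, the rational map from $C$ to $T_\ad/W$ induced by $\gamma$ determines $(a_i)$ up to finitely many choices. Hence $a$ is defined over the algebraic closure of $K$. Finally, the transcendence degree of $K$ over $k$ is $\dim_K\Der_k(K)$.
\end{proof}

From now on all curves are taken over $K$. Let $\partial\in\Der_k(K)$. We extend it to $K(C)$ by making it vanish on $k(C)$, and then to the separable extension $K(\tC)$. The extension commutes with $\Gamma$. Put
$$\fs=\Hom(Q/Q_0,K),\qquad \xi_\partial(\mu)=\partial\gamma^\mu/\gamma^\mu.$$
If $\mu\in Q_0$, then $(\gamma^\mu)^{|\Gamma|}=\prod_w\gamma^{w\mu}=1$, so $\xi_\partial(\mu)=0$. Thus $\xi_\partial$ is an element of $(\fs\otimes K(\tC))^\Gamma$, depending $K$-linearly on $\partial$. It is regular over the unmarked points.

For a marked point $x$, choose $t\in k(C)$ regular and \'etale at $x$, and put $\dot x=\partial(t(x))$. By the definition of $K$, the derivation $\partial$ vanishes if $\dot x=0$ for every marked point. At a point $\tx$ over $x$, choose a formal uniformizer $z$ with $z^e=t-t(x)$. Let $\partial_0$ be the derivation of $K((z))$ which applies $\partial$ to the coefficients. Then
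\begin{equation}\label{chain}
\partial=\partial_0-\dot x\,\frac{d}{dt}\quad\text{on }K(\tC),
\end{equation}
since both sides agree on $K(t)$. Put $\eta=d\log\gamma/dt\in(\fs\otimes K(\tC))^\Gamma$. The logarithmic derivative of a Laurent series under $\partial_0$ has no pole. Therefore
\begin{equation}\label{polar}
\xi_\partial+\dot x\,\eta\ \text{ is regular at }\tx,\qquad \eta=-\bar\nu_\tx\,z^{-e}+O(z^{1-e}),
\end{equation}
where $\bar\nu_\tx$ is the image of $\nu_\tx$ in $\fs$.

\begin{definition}
Let $x$ be a branch point which is not a boundary point, and let $w$ generate the inertia group of a point $\tx$ over it. We say that $x$ is \emph{inseparable} if, for every $\mu\in Q$ with $\gamma^{\mu-w\mu}\ne1$, the integer $\ord_\tx(\gamma^{\mu-w\mu}-1)$ is zero in $k$. We denote by $S$ the set of inseparable points.
\end{definition}

By Lemma \ref{newton}(3), these orders are positive, and there is at least one such $\mu$. Thus $S$ is empty when $p=0$.

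\begin{lemma}\label{detect}
Let $x$ be a branch point which is not a boundary point. If $x\notin S$ and $\xi_\partial=0$, then $\dot x=0$. If $x\in S$, then $\eta$ is regular over $x$.
\end{lemma}

\begin{proof}
If $x\notin S$, there is a function $f=\gamma^{\mu-w\mu}=1+f_lz^l+\cdots$ with $f_l\ne0$ and $l\ne0$ in $k$. If $\xi_\partial=0$, then $\partial f=0$, and \eqref{chain} gives $\partial_0f=\dot x\,df/dt$. The left side has order at least $l$, while $df/dt$ has order $l-e$. Hence $\dot x=0$.

If $x\in S$, then $\eta(\mu)-\eta(w\mu)$ has order at least $p-e\ge0$ for every $\mu$. The sum $\sum_{j=0}^{e-1}\eta(w^j\mu)$ is a Laurent series in $z^e$ with a pole of order less than $e$, so it is regular too. It follows that $e\,\eta(\mu)$ is regular.
\end{proof}

Let $r_0$ be the rank of $Q_0$ and $r_1=r-r_0$. We write $c_x=c_x^0+c_x^1$, where the two terms are the ranks of $1-w$ on $Q_0$ and on $Q/Q_0$, and we write $c=c^0+c^1$ for the sums over $x$. Let $H$ be the space of $\Gamma$-invariant rational sections $\sigma$ of $\fs^*\otimes\pi^*\omega_C$ such that:
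\begin{itemize}
\item $\sigma$ is regular outside $\pi^{-1}(S)$, and has a pole of order at most $e-1$ at each point over $S$;
\item $\pair{\sigma(\tx)}{\bar\nu_\tx}=0$ for every $\tx$ over a boundary point.
\end{itemize}

\begin{proposition}\label{estimate}
We have $\ \varepsilon(a)\le\dim H-u+r_0(g-1)-c^0/2$.
\end{proposition}

\begin{proof}
Let $R$ be the ramification divisor of $\pi$. We consider the vector bundles of rank $r_1$
$$E=(\fs\otimes\pi_*\cO_\tC)^\Gamma\ \subset\ E'=(\fs\otimes\pi_*\cO_\tC(R))^\Gamma.$$
Near $x$, the bundle $E$ has a formal basis $z^{j_i}v_i$, where the $v_i$ are eigenvectors of $w$ and $0\le j_i<e$. A basis of $E'$ is obtained by replacing $j_i$ with $j_i-e$ whenever $j_i>0$. Thus $E'/E$ has length $c_x^1$ at $x$. The eigenvalues of $w$ are stable under inversion, so $\sum_ij_i/e=c_x^1/2$. Therefore $\deg E=-c^1/2$ and $\deg E'=c^1/2$. The same bases show that
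$$E'^*=(\fs^*\otimes\pi_*\cO_\tC)^\Gamma,\qquad E^*=(\fs^*\otimes\pi_*\cO_\tC(R))^\Gamma.$$

Let $\cN$ be the vector bundle which is equal to $E$ near the points of $S$, to $E'+\cO_C\,\eta$ near the boundary points, and to $E'$ elsewhere. By \eqref{polar} and Lemma \ref{detect}, each $\xi_\partial$ is a global section of $\cN$. By \eqref{polar} again, $\cN/E'$ has length $1$ at a boundary point with $\bar\nu_\tx\ne0$, and length $0$ at the other boundary points. Let $n_0$ be the number of the latter. Since $c_x^1\ge1$ for $x\in S$ by Lemma \ref{newton}(3), we obtain
$$\deg\cN\le c^1/2-|S|+(d-u-n_0).$$

Suppose that $\xi_\partial=0$. Then $\dot x=0$ at the boundary points with $\bar\nu_\tx\ne0$, by \eqref{polar}. The same holds at the branch points outside $S$ which are not boundary points, by Lemma \ref{detect}. Hence the kernel of $\partial\mapsto\xi_\partial$ has dimension at most $|S|+n_0$. By Lemma \ref{field} and Riemann--Roch,
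$$\dim\overline{\{a\}}\le|S|+n_0+h^0(\cN)\le d-u+c^1/2-r_1(g-1)+h^1(\cN).$$

It remains to see that $H^0(\cN^*\otimes\omega_C)=H$. This is clear from the description of $E^*$ and $E'^*$, except at a boundary point. There, for $\sigma$ regular, the function $\pair{\sigma/dt}{\eta}$ is a Laurent series in $z^e$ with a pole of order at most $e$. It is regular exactly when $\pair{\sigma(\tx)}{\bar\nu_\tx}=0$. We conclude by Serre duality and \eqref{defect}.
\end{proof}

\section{$\delta$-regularity}

Let $V$ be a $\Gamma$-stable subspace of $Q\otimes\QQ$. We say that a point $x$ of the curve is \emph{active} for $V$ if, for $\tx$ over $x$, the inertia group of $\tx$ acts nontrivially on $V$ or $\nu_\tx$ does not vanish on $V$. This does not depend on the choice of $\tx$.

\begin{theorem}\label{main}
There exist constants $p_0$ and $N$, depending only on $G$ and $\Theta$, with the following property. Suppose that $p=0$ or $p>p_0$. Let $C$ and $\theta\in\Theta^d$ be arbitrary, and let $a$ be an anisotropic point of $\cA_\theta$ at which the fibration is not $\delta$-regular. Then:
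\begin{enumerate}
\item $g\ge2$ and $\varepsilon(a)\le4r(g-1)$;
\item $u\le N(g-1)$;
\item some nonzero $\Gamma$-stable subspace $V\subset Q\otimes\QQ$ has at most $N(g-1)$ active points.
\end{enumerate}
In particular, if $g\le1$ the fibration is $\delta$-regular on the whole anisotropic locus.
\end{theorem}

We first specify the constants. Let $\cT$ be the finite set of points of $|W|^{-1}P^\vee$ lying in $\Conv(W\theta')$ for some $\theta'\in\Theta$. By Lemma \ref{newton}(1), it contains the Newton points over all simple boundary points. Let $\cX\subset Q$ be a nonempty finite set containing generators of the annihilator $I^\perp\subset Q$ of each subset $I\subset\cT$. Let $\kappa\ge1$ be an upper bound for $|\pair{w\mu}{\theta'}|$, where $w\in W$, $\mu\in\cX$ and $\theta'\in\Theta$. We take
$$N=3|W|(|\cT|+|W|)+4r+1,\qquad p_0\ge3\kappa\,|\cX|\,|W|^2\,(|\cT||W|+4r),$$
with $p_0$ so large that every subset of $\cT$ has the same rank over $\QQ$ and modulo any prime $p>p_0$.

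To prove the theorem, we study a section $\sigma\in H$ with as many zeros as possible. Suppose that $H\ne0$, and define the integer $q\ge0$ by
\begin{equation}\label{q}
r_1q<\dim H\le r_1(q+1).
\end{equation}
Choose $q$ unmarked points of $C(k)$. Vanishing over one of them imposes $r_1$ linear conditions on $H$, so there is a nonzero $\sigma\in H$ vanishing over all of them. We attach to $\sigma$ the following data.

Let $I\subset\cT$ be the set of Newton points $\nu$ over simple boundary points such that $\pair\sigma{\bar\nu}$ vanishes identically on $\tC$. Let $A=I^\perp$. This is a $\Gamma$-stable lattice containing $Q_0$. By the choice of $p_0$, the section $\sigma$ takes its values in $(A/Q_0)\otimes K$. Let $\Gamma_\sigma$ be the normal subgroup of $\Gamma$ acting trivially on the span of the values of $\sigma$. We denote by
\begin{itemize}
\item $m$ the number of simple boundary points whose Newton points are not in $I$;
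\item $b$ the number of branch points whose inertia groups are not contained in $\Gamma_\sigma$;
\item $s$ the number of these $b$ points which belong to $S$.
\end{itemize}

\begin{lemma}\label{zeros}
The integer $\Delta=2g-2+s-q$ is nonnegative, and
$$m\le|\cT||W|\Delta,\qquad b\le s+|W|^2\Delta.$$
\end{lemma}

\begin{proof}
At a point over $S$ whose inertia group lies in $\Gamma_\sigma$, the section $\sigma/dt$ is a Laurent series in $z^e$ with a pole of order less than $e$, so it is regular. Thus $\sigma$ has poles only over the $s$ points above.

Let $\ell$ be a linear form on $\fs^*$ with $\ell(\sigma)\ne0$. Then $\ell(\sigma)$ is a rational section of a line bundle of degree $|\Gamma|(2g-2)$ on $\tC$. It has at most $|\Gamma|s$ poles, counted with multiplicity, and at least $|\Gamma|q$ zeros over unmarked points. Hence $\Delta\ge0$, and $\ell(\sigma)$ has at most $|W|\Delta$ zeros over marked points.

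If $\tx$ lies over one of the $m$ boundary points, then $\pair\sigma{\bar\nu_\tx}$ is nonzero and vanishes at $\tx$. At most $|\cT|$ linear forms arise in this way, which gives the bound on $m$.

For each $w\in\Gamma-\Gamma_\sigma$, choose $\ell$ such that $\ell((1-w)\sigma)\ne0$. This section vanishes at every point where $\sigma$ is regular and whose inertia group is generated by $w$, because the value of $\sigma$ there is fixed by $w$. This gives the bound on $b-s$.
\end{proof}

\begin{lemma}\label{scarce}
If $p>0$, then $\ ps\le\kappa\,|\cX|\,|W|^2\,(m+2u)$.
\end{lemma}

\begin{proof}
Let $\tx$ lie over one of the $s$ points, and let $w$ generate its inertia group. Then $w$ acts nontrivially on $A/Q_0$, so there is $\mu\in\cX\cap A$ with $\mu-w\mu\notin Q_0$. The function $f=\gamma^{\mu-w\mu}$ is not constant. By the definition of $S$, the function $f-1$ vanishes to order at least $p$ at $\tx$. There are at most $|\cX||W|$ such functions $f$.

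Since $\mu-w\mu\in A$, the zeros and poles of $f$ lie over the $m$ simple boundary points above and over the boundary points which are not simple. The latter account for at most $2u$ of the indices $j$. By Lemma \ref{newton}(1), the degree of $f$ is
$$\frac12\sum_{\tilde y\in\tC}|\ord_{\tilde y}f|\le|\Gamma|\,\kappa\,(m+2u).$$
This is also the number of zeros of $f-1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{estimate}, the hypothesis $\varepsilon(a)>0$ gives
\begin{equation}\label{start}
u<\dim H+r_0(g-1)-c^0/2.
\end{equation}

Suppose first that $H=0$. Then $r_0>0$ and $g\ge2$. Moreover $u$, $c^0/2$ and $\varepsilon(a)$ are at most $r(g-1)$. The space $V=Q_0\otimes\QQ$ is killed by all Newton points, so it has at most $c^0$ active points. The three assertions follow.

Suppose now that $H\ne0$, and use the notation introduced above. We claim that
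\begin{equation}\label{sbound}
s\le g-1.
\end{equation}
If $p=0$, then $s=0$ and the claim follows from $\Delta\ge0$. If $p>0$, put
$$M=\Delta+q+1=2g-1+s.$$
Then $M>0$ and $M\ge g-1$. By \eqref{q} and \eqref{start} we have $u\le r(q+1)+rM\le2rM$. By Lemma \ref{zeros} we have $m\le|\cT||W|M$. Lemma \ref{scarce} now gives $ps\le p_0M/3$. Hence $3s<2g-1+s$, which proves \eqref{sbound}.

In particular $g\ge1$. If $g=1$, then $s=0$, so $\sigma$ is regular and $\omega_C$ is trivial. Thus $\sigma$ is a constant $\Gamma$-invariant vector of $(Q/Q_0)\otimes K$. There is no such nonzero vector, since $Q^\Gamma=0$ and $|\Gamma|$ is invertible in $k$. Therefore $g\ge2$.

By \eqref{sbound} we have $\Delta+q\le3(g-1)$. It follows that
$$\dim H\le r_1(3g-2)\le4r_1(g-1).$$
By Proposition \ref{estimate} and \eqref{start}, both $\varepsilon(a)$ and $u$ are then at most $4r(g-1)$. This proves the first two assertions.

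The section $\sigma$ takes its values in the $\Gamma_\sigma$-invariants of $(A/Q_0)\otimes K$. As $|\Gamma|$ is invertible in $k$, the $\Gamma_\sigma$-invariants of $(A/Q_0)\otimes\QQ$ are nonzero as well. Let $V$ be a $\Gamma$-stable subspace of $A\otimes\QQ$ mapping isomorphically onto them. An active point for $V$ is one of the $b$ branch points, one of the $m$ simple boundary points, or one of the at most $u$ boundary points which are not simple. By Lemma \ref{zeros},
$$b+m+u\le\big(1+3|W|^2+3|\cT||W|+4r\big)(g-1)=N(g-1).\qedhere$$
\end{proof}

\section{$L$-monoids and the universal monoid}

We keep the assumption that $p=0$ or $p>p_0$, and we suppose that $g\ge2$. We first describe situations in which the exceptional locus of Theorem \ref{main} is empty.

\begin{theorem}\label{positive}
Let $a$ be an anisotropic point of $\cA_\theta$. The fibration is $\delta$-regular at $a$ in each of the following cases:
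\begin{enumerate}
\item $\Gamma$ acts irreducibly on $Q\otimes\QQ$, and $\delta_a<\pair\rho\lambda-rN(g-1)/2$;
\item $\Gamma$ acts irreducibly on $Q\otimes\QQ$, and more than $3N(g-1)$ of the $\theta_j$ lie outside $Q^\vee$;
\item $G=\SL_n$, and more than $3N(g-1)$ of the $\theta_j$ are equal to $\varpi_1^\vee$ or $\varpi_{n-1}^\vee$.
\end{enumerate}
\end{theorem}

The third case covers the whole anisotropic locus, in large degree, for the monoid of $n\times n$ matrices and for the universal monoid of $\SL_n$.

\begin{proof}
Suppose that $\varepsilon(a)>0$, and let $V$ be as in Theorem \ref{main}. In the first two cases $V=Q\otimes\QQ$. There are then at most $N(g-1)$ branch points, so $c\le rN(g-1)$. By \eqref{delta} this rules out the first case.

There are at most $2u\le2N(g-1)$ indices $j$ for which $x_j$ is not simple. To rule out the other two cases, it is therefore enough to show that a simple boundary point $x_j$, with $\theta_j$ of the stated kind, is active for $V$. In the second case this is Lemma \ref{newton}(2).

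In the third case, we identify $Q\otimes\QQ$ with the space of $v\in\QQ^n$ whose coordinates have sum zero. Anisotropy means that $\Gamma$ is transitive. Suppose that $\theta_j=\varpi_{n-1}^\vee$; the other case follows by inverting $\tg$. By \eqref{local}, the eigenvalues of $t^{1/n}\tg$ are the roots of
$$y^n-a_1y^{n-1}+\cdots+(-1)^{n-1}a_{n-1}y+(-1)^nt.$$
The roots of positive valuation are those of an Eisenstein factor, so they are indexed by a single orbit $J$ of the inertia group. Thus
$$\pair v{\nu_\tx}=-|J|^{-1}\sum_{i\in J}v_i.$$
If the inertia group acts trivially on $V$, this equals $-v_i$ for all $v\in V$ and $i\in J$. Since $V\ne0$ and $\Gamma$ is transitive, some $v\in V$ has $v_i\ne0$. Hence $x_j$ is active.
\end{proof}

We now show that exceptions exist, however large the degree of the boundary divisor. In both parts of the next theorem $\cA_\theta$ is smooth of dimension $\vdim$ for large $d$, so the conclusion is a failure of the inequality $\mathrm{codim}\ge\delta$ itself.

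\begin{theorem}\label{negative}
\begin{enumerate}
\item Let $G$ be almost simple, let $C$ be hyperelliptic, and let $\theta_1,\ldots,\theta_d$ be nonzero dominant elements of $Q^\vee$, with $d\ge2$. Then $\cA_\theta$ has a point $a$ with $\Gamma=W$ and
$$\varepsilon(a)\ge r(g-1)-\pair\rho{\theta_1+\theta_2}-2.$$
\item Let $G=\SL_4$, let $C$ be any curve of genus $g\ge2$, and let $\theta_j=\varpi_2^\vee$ for all $j$, with $d$ even and $d>4g-4$. Then $\cA_\theta$ has an anisotropic point $a$ with $\varepsilon(a)\ge g-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first assertion, choose a general line $\bA^1\to T/W=\bA^r$. Its preimage in $T$ is irreducible by Bertini's theorem \cite[Thm.\ 6.3]{Jouanolou}, and defines a connected $W$-cover of $\PP^1$. Choose a map $\phi:C\to\PP^1$ of degree $2$ which is branched at some point where this cover is not. The pullback of the cover to $C$ is then connected.

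Write $\phi^*(\infty)=x_1+x_2$, let $x_3,\ldots,x_d$ be arbitrary, and take $\cL=\cO_C(\sum\theta_jx_j)$. The $r$ coordinates of the line pull back to rational functions on $C$ with polar divisor at most $x_1+x_2$. Since $G$ is almost simple, $\pair{\varpi_i}{\theta_j}\ge1$ for all $i$ and $j$, so these functions are sections of the line bundles $\varpi_i(\cL)$. We obtain a family of dimension $d-2$ in $\cA_\theta$, on which $\Gamma=W$.

The cover $\tC$, and hence $c$, does not depend on $d$ or on $x_3,\ldots,x_d$. Applying \eqref{delta} with $d=2$ and using $\delta\ge0$, we find $c/2\le\pair\rho{\theta_1+\theta_2}$. The assertion follows from \eqref{defect}, applied to the generic point of the family.

For the second assertion, let $D=\sum x_j$, let $f$ be the canonical section of $\cO_C(D)$, and let $L$ be a square root of $\cO_C(D)$. Take $\cL$ with $\varpi_1(\cL)=\varpi_3(\cL)=L$ and $\varpi_2(\cL)=L^2$. By \eqref{local}, the cover attached to $(a_1,a_2,a_3)$ is the splitting cover of
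$$y^4-a_1y^3+a_2y^2-fa_3y+f^2.$$
Fix a connected \'etale double cover $C'\to C$. For $\beta\in H^0(C',L)$, with conjugate $\bar\beta$, take
$$a_1=a_3=\beta+\bar\beta,\qquad a_2=\beta\bar\beta+2f.$$
The polynomial is then $(y^2-\beta y+f)(y^2-\bar\beta y+f)$. We have $h^0(C',L)=d-2(g-1)$, and $(a_i)$ determines $\beta$ up to conjugation. Letting $D$ and $\beta$ vary, we obtain a family of dimension $2d-2(g-1)$.

If $\beta^2-4f=\tau^2$, then the divisors of $\beta-\tau$ and $\beta+\tau$ add up to the pullback of $D$. For fixed $D$, this confines $\beta$ to a set of dimension at most one. For general $\beta$ the two quadratic factors are therefore irreducible over the function field of $C'$, and they are distinct. The quartic is then irreducible over the function field of $C$, so the generic point $a$ of the family is anisotropic.

Each inertia group is generated by a product of disjoint transpositions, one for each zero of odd order of $\beta^2-4f$ in the corresponding fiber of $C'$. This section has $2d$ zeros, so $c\le2d$. By \eqref{defect},
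$$\varepsilon(a)\ge2d-2(g-1)-d-d+3(g-1)=g-1.\qedhere$$
\end{proof}

\begin{corollary}
Let $G$ be almost simple, and consider the $L$-monoid of a nonzero dominant coweight $\theta'\in P^\vee$. The following conditions are equivalent:
\begin{enumerate}
\item for every curve and all sufficiently large $d$, the fibration is $\delta$-regular at every point whose monodromy group acts irreducibly on $Q\otimes\QQ$;
\item $\theta'\notin Q^\vee$.
\end{enumerate}
If $G=\SL_n$ with $n$ prime, the points in the first condition are all the anisotropic points.
\end{corollary}

\begin{proof}
The second condition implies the first by Theorem \ref{main} for $g\le1$, and by Theorem \ref{positive}(2) for $g\ge2$. The converse is Theorem \ref{negative}(1), for $g$ large. Finally, a transitive group of prime degree $n$ contains an $n$-cycle, which acts irreducibly on $Q\otimes\QQ$.
\end{proof}

\begin{remark}
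For $G_2$, $F_4$ and $E_8$ we have $P^\vee=Q^\vee$, so Theorem \ref{negative}(1) applies to the universal monoid. It also shows that the bound on the defect in Theorem \ref{main} has the correct order of growth in $r(g-1)$ as $g$ increases.

The two examples are of different kinds. In the first, the monodromy is as large as possible, but all Newton points vanish outside two boundary points. In the second, the space $V$ spanned by $(1,1,-1,-1)$ is a proper summand with no active point, and the defect is accounted for by the term $r_0(g-1)$ of Proposition \ref{estimate}.

Our constant $p_0$ is effective, but much larger than twice the Coxeter number, which is the bound assumed in \cite{Wang}. We have not determined whether Theorem \ref{main} holds in the intermediate range, and we have not treated quasi-split forms of $G$.
\end{remark}

\begin{thebibliography}{SGA1}

\bibitem[AC]{AC} E.\ Arbarello, M.\ Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math.\ Ann.\ 256 (1981), 341--362.

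\bibitem[Bo]{Bouthier} A.\ Bouthier, \emph{La fibration de Hitchin--Frenkel--Ng\^o et son complexe d'intersection}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 50 (2017), arXiv:1409.1275.

\bibitem[BC]{BC} A.\ Bouthier, J.\ Chi, \emph{Correction to ``Dimension des fibres de Springer affines pour les groupes''}, Transform.\ Groups 23 (2018).

\bibitem[BNS]{BNS} A.\ Bouthier, B.C.\ Ng\^o, Y.\ Sakellaridis, \emph{On the formal arc space of a reductive monoid}, Amer.\ J.\ Math.\ 138 (2016), 81--108.

\bibitem[Cha]{Chaudouard} P.-H.\ Chaudouard, \emph{Comptage de fibr\'es de Hitchin pour le groupe $\SL(n)$}, arXiv:2505.11681.

\bibitem[Chi]{Chi} J.\ Chi, \emph{Geometry of Kottwitz--Viehmann varieties}, J.\ Inst.\ Math.\ Jussieu 21 (2022), 1--65.

\bibitem[FN]{FN} E.\ Frenkel, B.C.\ Ng\^o, \emph{Geometrization of trace formulas}, Bull.\ Math.\ Sci.\ 1 (2011), 129--199.

\bibitem[HM]{HM} J.\ Hurtubise, E.\ Markman, \emph{Elliptic Sklyanin integrable systems for arbitrary reductive groups}, Adv.\ Theor.\ Math.\ Phys.\ 6 (2002), 873--978.

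\bibitem[Jo]{Jouanolou} J.-P.\ Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[N1]{Ngo10} B.C.\ Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ.\ Math.\ IH\'ES 111 (2010), 1--169.

\bibitem[N2]{Ngo11} B.C.\ Ng\^o, \emph{Decomposition theorem and abelian fibration}, in: On the stabilization of the trace formula, International Press, 2011.

\bibitem[SGA1]{SGA1} A.\ Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem[Vi]{Vinberg} E.B.\ Vinberg, \emph{On reductive algebraic semigroups}, Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2, 169 (1995), 145--182.

\bibitem[Wa]{Wang} X.\ G.\ Wang, \emph{Multiplicative Hitchin fibrations and the fundamental lemma}, arXiv:2402.19331, version of June 2025.

\end{thebibliography}

\end{document}
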